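\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cI}{\mathcal I}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds for the positive polar factor]
{Sharp Frobenius-norm perturbation bounds for the positive polar factor in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the Frobenius-norm perturbation bound for the positive polar factor, for every pair of singular-value lists and every matrix size. The bound of Xu and Zhang [arXiv:2507.14940], which refines the Araki--Yamagami inequality, is sharp when the number of columns is at least the sum of the two ranks. For distinct lists, our bound is strictly smaller in all other cases, and in particular under full column rank. We also describe all possible joint values of the norm of the perturbation and the norm of the change in the positive factor, and we find the best singular-value-dependent constant in Lee's inequality in every dimension. These results follow from a sharp inequality between the trace norm and the trace of a product of two positive semidefinite matrices.
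\end{abstract}

\subjclass[2020]{15A45, 15A60, 15A42, 47A30}
\keywords{Perturbation bounds, Frobenius norm, positive polar factor, Araki--Yamagami inequality, trace inequality}
\maketitle

\section{Introduction}

We write $\mathbb C_r^{m\times n}$ for the set of complex $m\times n$ matrices of rank $r$. The Frobenius norm and the trace norm are $\|\cdot\|_F$ and $\|\cdot\|_1$. We put $|A|=(A^*A)^{1/2}$ for a matrix $A$, and $x_+=\max\{x,0\}$ for a real number $x$.

Let $A\in\mathbb C_r^{m\times n}$ and $\wt A=A+E\in\mathbb C_s^{m\times n}$, where $r,s\ge1$. Their generalized polar decompositions \cite{SC89} are
\begin{equation}\label{gpc}
A=QH\quad\text{and}\quad \wt A=\wt Q\wt H,
\end{equation}
where $H=|A|$, $\wt H=|\wt A|$, and $Q,\wt Q$ are partial isometries whose initial spaces are the ranges of $H,\wt H$. Let $\sigma_1\ge\dots\ge\sigma_n$ and $\wt\sigma_1\ge\dots\ge\wt\sigma_n$ be the eigenvalues of $H$ and $\wt H$. These are the singular values of $A$ and $\wt A$, padded with zeros to length $n$. Set
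\[
F=\sum_{j=1}^n(\sigma_j^2+\wt\sigma_j^2),\qquad
G=\sum_{j=1}^n\sigma_j\wt\sigma_j,\qquad
d=\sum_{j=1}^n(\sigma_j-\wt\sigma_j)^2=F-2G.
\]

A basic perturbation problem is to bound the changes in the two factors by $\|E\|_F$, with the best coefficients that the singular values allow. For the subunitary factor, Xu and Zhang \cite{XZ25} solved this problem for all sizes and ranks, improving bounds of Li and Sun \cite{LS02} and of Chen and Li \cite{CL08}. For the positive factor, the starting point is the following result of \cite{AY81}.

\begin{thm}[Araki--Yamagami]
With the notation \eqref{gpc}, $\|H-\wt H\|_F\le\sqrt2\,\|E\|_F$.
\end{thm}

Chen and Li \cite{CL08} refined this inequality for matrices of full column rank. The closest earlier result to ours is the following theorem from \cite{XZ25}.

\begin{thm}[Xu--Zhang]\label{XZ}
With the notation \eqref{gpc},
\[
\|H-\wt H\|_F\le\sqrt{\frac{F-\sqrt{F^2-2FG}}{G}}\;\|E\|_F .
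\]
The coefficient is sharp if $n\ge r+s$.
\end{thm}

The condition $n\ge r+s$ means that the ranges of $H$ and $\wt H$ can be orthogonal. It fails, for instance, as soon as one of the matrices has full column rank. We find the best coefficient with no such condition. Put $j'=n+1-j$ and
\[
w_j=\frac{(\sigma_j+\sigma_{j'})(\wt\sigma_j+\wt\sigma_{j'})}{4},\qquad
\rho_j=\frac{(\sigma_j-\sigma_{j'})(\wt\sigma_j-\wt\sigma_{j'})}{(\sigma_j+\sigma_{j'})(\wt\sigma_j+\wt\sigma_{j'})}\qquad(1\le j\le n),
\]
with $\rho_j=0$ if $w_j=0$. Then $0\le\rho_j\le\rho_1\le1$, and
\begin{equation}\label{sums}
\sum_{j=1}^nw_j(1+\rho_j)=G,\qquad \sum_{j=1}^nw_j(1-\rho_j)=\sum_{j=1}^n\sigma_j\wt\sigma_{j'}.
\end{equation}

\begin{thm}\label{main}
Let $A$ and $\wt A=A+E$ be as in \eqref{gpc}, and let $\theta$ be the smallest nonnegative solution of
\begin{equation}\label{theta}
\sum_{j=1}^nw_j(\rho_j-\theta)_+^2=\theta\sum_{j=1}^n(\sigma_j-\wt\sigma_j)^2 .
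\end{equation}
Then
\[
\|H-\wt H\|_F\le\sqrt{1+\theta}\;\|E\|_F .
\]
For all $m,n$ and all admissible lists with $d>0$, equality is attained with $E\ne0$. If $d=0$ and $\sigma_1>\sigma_n$, then $\theta=\rho_1$ and the coefficient cannot be lowered.
\end{thm}

In the remaining case, $d=0$ and $\sigma_1=\sigma_n$, we have $H=\wt H$. Equation \eqref{theta} is quadratic between consecutive values of the $\rho_j$, so $\theta$ is explicit.

\begin{rem}\label{compare}
The coefficient in Theorem~\ref{main} never exceeds the one in Theorem~\ref{XZ}. If $d>0$, it is strictly smaller if and only if $n<r+s$.
\end{rem}

\begin{proof}
The squared coefficient in Theorem~\ref{XZ} is $1+\theta_0$, where $\theta_0\in(0,1]$ solves $\frac12G(1-\theta_0)^2=\theta_0d$. If $d=0$, then $\theta_0=1\ge\theta$. If $d>0$, then $\theta_0<1$ and
\begin{equation}\label{cmp}
(\rho_j-\theta_0)_+^2\le\rho_j^2(1-\theta_0)^2\le\tfrac12(1+\rho_j)(1-\theta_0)^2,
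\end{equation}
with equality throughout exactly when $\rho_j=1$. Multiply by $w_j$, sum, and use \eqref{sums}. This gives $\theta\le\theta_0$, with equality exactly when $\sum_j\sigma_j\wt\sigma_{j'}=0$, that is, when $n\ge r+s$.
\end{proof}

For example, the lists $(2,1)$ and $(3,1)$ give $\theta=(3-\sqrt5)/12$. The coefficient drops from about $1.261$ to about $1.031$. The proof of Theorem~\ref{main} also yields a bound that needs no equation to be solved.

\begin{cor}\label{simple}
With the notation \eqref{gpc},
\[
\|H-\wt H\|_F^2\le\|E\|_F^2+
\frac{\sigma_1-\sigma_n}{\sigma_1+\sigma_n}\cdot
\frac{\wt\sigma_1-\wt\sigma_n}{\wt\sigma_1+\wt\sigma_n}\,\bigl(\|E\|_F^2-d\bigr).
\]
\end{cor}

For equal lists, the resulting coefficient is $\sqrt{2(\sigma_1^2+\sigma_n^2)}/(\sigma_1+\sigma_n)$. This is the first-order condition number of $H$ found by Chaitin-Chatelin and Gratton \cite{CG00}.

The next theorem gives every constraint that the singular values place on the two norms. For $-1\le t\le1$, let $t_j$ be the point of $[-\rho_j,\rho_j]$ nearest to $t$, and put
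\[
M(t)=\sum_{j=1}^nw_j(1+t_j),\qquad N(t)=M(t)-\frac12\sum_{j=1}^nw_j(\rho_j^2-t_j^2).
\]

\begin{thm}\label{range}
Fix $m,n$ and two admissible singular-value lists. There are matrices $A$ and $\wt A=A+E$ with these singular values such that $\|E\|_F^2=x$ and $\|H-\wt H\|_F^2=y$ if and only if
\[
y=F-2N(t)\quad\text{and}\quad|x-F|\le2M(t)\qquad\text{for some }t\in[-1,1].
\]
\end{thm}

We turn from differences to sums. Lee \cite{Lee10} conjectured that
$\|A+\wt A\|_F^2\le\frac{1+\sqrt2}2\|H+\wt H\|_F^2$, and Lin and Zhang \cite{LZ22} proved it. Extensions to several summands and to Schatten norms, with constants independent of the singular values, appear in \cite{Qiu26,TZ26,Zha26}. The following refinement is from \cite{XZ25}.

\begin{thm}[Xu--Zhang]\label{XZlee}
With the notation \eqref{gpc},
\[
\|A+\wt A\|_F\le\sqrt{\frac{G}{\sqrt{F^2+2FG}-F}}\;\|H+\wt H\|_F .
\]
The coefficient is sharp if $n\ge r+s$.
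\end{thm}

Here too we obtain the best coefficient in every dimension.

\begin{thm}\label{lee}
Let $A$ and $\wt A$ be as in \eqref{gpc}, and let $\theta'\in[0,1)$ be the solution of
\[
\sum_{j=1}^nw_j(\rho_j-\theta')_+^2=\theta'\sum_{j=1}^n(\sigma_j+\wt\sigma_{j'})^2 .
\]
Then
\[
\|A+\wt A\|_F\le\frac1{\sqrt{1-\theta'}}\,\|H+\wt H\|_F .
\]
Equality is attained for all $m,n$ and all admissible lists.
\end{thm}

\begin{rem}
The coefficient in Theorem~\ref{lee} is strictly smaller than the one in Theorem~\ref{XZlee} if $n<r+s$, and equal to it otherwise.
\end{rem}

\begin{proof}
The latter coefficient is $(1-\theta_0)^{-1/2}$, where $\theta_0\in(0,1)$ now solves $\frac12G(1-\theta_0)^2=\theta_0F$. Apply \eqref{cmp} and \eqref{sums} as before, noting that $\sum_j(\sigma_j+\wt\sigma_{j'})^2=F+2\sum_j\sigma_j\wt\sigma_{j'}$.
\end{proof}

All of these results come from one trace inequality.

\begin{thm}\label{trace}
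Let $H,K\in\mathbb C^{n\times n}$ be positive semidefinite, with eigenvalues $\sigma_1\ge\dots\ge\sigma_n$ and $\wt\sigma_1\ge\dots\ge\wt\sigma_n$. For $-1\le t\le1$,
\begin{equation}\label{traceineq}
(1+t)\|HK\|_1-\tr HK\le\sum_{j=1}^nw_j\Bigl(t+|t|\rho_j+\tfrac12(\rho_j-|t|)_+^2\Bigr).
\end{equation}
Equality holds for a pair of real matrices with these eigenvalues that satisfies $\|HK\|_1=M(t)$ and $\tr HK=N(t)$.
\end{thm}

The extreme values of $\|HK\|_1$ alone, for given eigenvalues, are known from the study of quantum fidelity \cite{MMPZ}. The pairing of $j$ with $j'$ occurs in a commutator inequality of Massey, Stojanoff and Z\'arate \cite{MSZ21}. Its Frobenius-norm form is the limit of the case $t=0$ of \eqref{traceineq} as $H$ and $K$ tend to the identity.

The extremal pair in Theorem~\ref{trace} is a direct sum of blocks of size at most two. To prove that it is extremal, we start from scalar matrices and spread the eigenvalues outwards. Only the largest and smallest eigenvalues move at any moment. It is therefore enough to bound the gradient of the left side of \eqref{traceineq} at a maximizer in terms of the four extreme eigenvalues.

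\medskip
\noindent\textbf{Organization of this paper.} Section~\ref{s2} establishes this gradient bound, Lemma~\ref{key}. Section~\ref{s3} deduces the results stated above.

\section{Basic Lemmas}\label{s2}

Throughout this section, $0<c<2$ is fixed, and the notation is independent of that in the introduction. For vectors we use the real inner product $\ip xy=\Re(y^*x)$. For a square matrix, $\Re X=(X+X^*)/2$. Scalars are identified with multiples of the identity. The standard matrix facts that we use can be found in \cite{Bha97}.

We begin with the quantities that describe the $2\times2$ problem.

\begin{defin}[boxes]
A \emph{box} is a set $\cI=[a_-,a_+]\times[b_-,b_+]\subset(0,\infty)^2$; its sides may be points. Write $a_\pm=\bar a(1\pm\alpha_0)$ and $b_\pm=\bar b(1\pm\beta)$, and put
\[
\rho=\alpha_0\beta,\qquad\hat\rho=\max\{\rho,|c-1|\},\qquad\xi(\tau)=\tfrac12(c^2-1-\tau^2).
\]
Define the following functions of $\cI$:
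\[
\varphi=2\bar a\bar b\bigl(\xi(\hat\rho)+\rho\hat\rho\bigr),\qquad
p_\pm=\bar b\bigl(\xi(\hat\rho)\pm\beta\hat\rho\bigr),\qquad
q_\pm=\bar a\bigl(\xi(\hat\rho)\pm\alpha_0\hat\rho\bigr).
\]
The box is \emph{wide} if $\rho>0$ and $\rho\ge|c-1|$.
\end{defin}

Note that $|\xi(\tau)|\le\tau$ for $|c-1|\le\tau\le1$.

\begin{lem}\label{box}
\begin{enumerate}
\item[(i)] The function $\varphi$ is $C^1$, with $\partial\varphi/\partial a_\pm=p_\pm$ and $\partial\varphi/\partial b_\pm=q_\pm$.
\item[(ii)] When a box is enlarged, $p_+,q_+$ do not decrease and $p_-,q_-$ do not increase. Moreover, $p_-\le(c-1)k\le p_+$ for all $k\in[b_-,b_+]$.
\item[(iii)] A box with $\rho>0$ is contained in a wide box with the same $a_+$ and $p_+$. It is also contained in a wide box with the same $a_-$ and $p_-$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have
$\varphi=\max_{\tau\ge|c-1|}\{2\bar a\bar b\,\xi(\tau)+\frac\tau2(a_+-a_-)(b_+-b_-)\}$.
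The maximizer $\hat\rho$ is unique and continuous, so we may differentiate with $\tau=\hat\rho$ fixed.

(ii) The function $\xi(\tau)+\beta\tau$ increases on $[0,\beta]$, the function $\xi(\tau)-\beta\tau$ decreases for $\tau\ge0$, and $\rho\le\beta$. Hence $p_+$ is the maximum, and $p_-$ the minimum, of
\[
\tfrac12b_+(\xi(\tau)\pm\tau)+\tfrac12b_-(\xi(\tau)\mp\tau)\qquad\text{over }|c-1|\le\tau\le\hat\rho,
\]
with the corresponding signs. Monotonicity follows because $|\xi(\tau)|\le\tau$ and $\hat\rho$ grows with the box. The same argument applies to $q_\pm$. For the last claim, compare with $[a_-,a_+]\times\{k\}$, where $p_\pm=(c-1)k$.

(iii) As long as $\rho\le|c-1|$, we have $p_+=\max\{(c-1)b_-,(c-1)b_+\}$, which depends on only one of $b_\pm$. Move the other one, together with $a_-$, outwards. Then $\rho$ tends to $1$, and we stop when $\rho=|c-1|$. The argument for $p_-$ is the same.
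\end{proof}

\begin{defin}[critical pairs]
Let $H,K$ be positive definite, and let $W$ be the unitary matrix for which $WHK$ is positive definite. Put
\[
Z=cW-I,\qquad D_H=\Re(KZ),\qquad D_K=\Re(ZH).
\]
The pair $(H,K)$ is \emph{critical} if $D_H$ commutes with $H$ and $D_K$ commutes with $K$. It is a \emph{maximizer} if it maximizes $c\|HK\|_1-\tr HK=\Re\tr ZHK$ among pairs with the same eigenvalues.
\end{defin}

The matrix $HKW=W^*(WHK)W$ is also positive definite. Hence interchanging $H$ and $K$ replaces $W$ by $W^*$ and interchanges $D_H$ and $D_K$.

\begin{lem}\label{crit}
A maximizer is critical, and there are unit vectors $e_\pm$ with
\[
He_+=\lambda_{\max}(H)e_+,\quad D_He_+=\lambda_{\max}(D_H)e_+,
\]
\[
He_-=\lambda_{\min}(H)e_-,\quad D_He_-=\lambda_{\min}(D_H)e_-.
\]
\end{lem}

\begin{proof}
For $H'$ unitarily similar to $H$,
\[
\tr D_HH'=\Re\tr ZH'K\le c\|H'K\|_1-\tr H'K\le\tr D_HH .
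\]
Differentiating along the unitary orbit shows that $H$ commutes with $D_H$. Exchanging two common eigenvectors shows that their eigenvalues are similarly ordered. By symmetry, $K$ commutes with $D_K$.
\end{proof}

The next five lemmas show that $p_\pm$ can be an eigenvalue of $D_H$ at $a_\pm$ only in a rigid situation. They share the following assumptions.

\medskip
\noindent\textbf{Setting.} The pair $(H,K)$ is critical, and the spectra of $H$ and $K$ lie in the two sides of a wide box. For one choice of sign, $e$ is a unit vector with $He=a_\pm e$ and $D_He=p_\pm e$.

\medskip
Scaling $H$ and $K$ does not change $W$, so we assume $\bar a=\bar b=1$. Let $\alpha=\pm\alpha_0$, with the chosen sign, and put
\[
a=1+\alpha,\quad a'=1-\alpha,\quad b=1+\beta,\quad b'=1-\beta .
\]
Define $u_0$ by $c^2=1+2\alpha u_0+\alpha^2\beta^2$. Since the box is wide, $0<|\alpha|<1$, $0<\beta<1$ and $|u_0|\le\beta$. In this notation,
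\[
He=ae,\qquad D_He=pe\ \text{ with }\ p=\alpha(u_0+\beta^2),\qquad q_\pm=\alpha u_0\pm\alpha^2\beta .
\]
We write $[X]=\ip{Xe}e$. In a matrix or vector formula, a function of $x\in[b',b]$ stands for its value at $K$. Put
\begin{gather*}
g(x)=(b-x)(x-b'),\qquad U=K-I,\qquad u=[U],\qquad k=1+u,\\
v=(U-u)e,\qquad\delta=u_0-u,\qquad C=\frac{c^2-a'^2}{\alpha}=2+2u_0-\alpha bb'.
\end{gather*}
Thus $g=\beta^2-U^2\ge0$ and $C\ge b'(2-\alpha b)>0$. Next let
\[
B_0=\frac{H-a'}{2\alpha},\qquad B=aB_0(I+\alpha B_0)^{-1},\qquad\Theta=(a-H)(a+H)^{-1}=\alpha(I-B).
\]
Both $B_0$ and $B$ lie between $0$ and $I$ and fix $e$. Finally, define $z$ by $Ze=\alpha(Ue+z)$, and put
\[
y=Bv,\qquad\mu=\ip yv,\qquad f=Kz-ge,\qquad\Xi=\ip{(I-U)e-z}{ge}.
\]
The vectors $v$ and $y$ are orthogonal to $e$, and $\mu\ge\|y\|^2$.

\begin{lem}\label{ident}
In the Setting, $Z^*Ke=pe-\Theta v$, $f=\delta e-y$, and
\begin{align}
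2a'(u+\beta^2)\delta&=2a'\mu+\alpha\|f\|^2+C[g],\label{I1}\\
2a'(u-\beta^2)\delta&=2a'\mu+\alpha bb'([g]+\|z\|^2)+2a'\Xi,\label{I2}\\
[Z]&=\alpha u_0-\frac{\alpha^2}{2a'}([g]+\|z\|^2).\label{I3}
\end{align}
Consequently,
\begin{align}
4a'\beta^2\delta&=\alpha\|f\|^2+C[g]-\alpha bb'([g]+\|z\|^2)-2a'\Xi,\label{I4}\\
2a'(u_0+\beta^2)\delta&=2a'(\delta^2+\mu)+\alpha\|f\|^2+C[g]\ge(2-\alpha)\|f\|^2+C[g].\label{I5}
\end{align}
\end{lem}

\begin{proof}
We have $KZe+Z^*Ke=2pe$. Since $HKW$ is Hermitian, we also have $HK(Z+I)e=a(Z^*+I)Ke$. Solving these two equations gives
\[
KZe=pe+\Theta v,\qquad Z^*Ke=pe-\Theta v .
\]
As $KUe=v+(u+\beta^2)e-ge$, the first formula says that $f=\delta e-y$. In particular, $\|f\|^2=\delta^2+\|y\|^2\le\delta^2+\mu$.

The vector $(Z^*+I)Ke=(p+k)e+a'v+\alpha y$ has norm $c\|Ke\|$, and $\|v\|^2=\beta^2-u^2-[g]$. Hence
\begin{align*}
2\alpha a'\mu+\alpha^2\|y\|^2+\alpha C[g]
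&=c^2k^2+(c^2-a'^2)(\beta^2-u^2)-(p+k)^2\\
&=2\alpha a'(u+\beta^2)\delta-\alpha^2\delta^2,
\end{align*}
which is \eqref{I1}.

Pairing $f=\delta e-y$ with $e$ gives $\ip z{Ue}=[g]+\delta-\ip ze$. Inserting this into $\|e+\alpha(Ue+z)\|^2=c^2$ gives
\[
2a'(\delta-\ip ze)=\alpha([g]+\|z\|^2),
\]
and \eqref{I3} follows. Since $K(I-U)=bb'+g$, pairing with $(I-U)e$ gives $bb'\ip ze-\Xi=(1-u)\delta+\mu$. Eliminating $\ip ze$ yields \eqref{I2}. Finally, \eqref{I4} is the difference of \eqref{I1} and \eqref{I2}, and \eqref{I5} is \eqref{I1} with $2a'\delta^2$ added.
\end{proof}

We now give two estimates for the upper endpoint.

\begin{lem}\label{top}
In the Setting, let $\alpha>0$.
\begin{enumerate}
\item[(i)] If $b_*=b$ and $D_K\ge q_-$, or if $b_*=b'$ and $D_K\le q_+$, then
\begin{equation}\label{X}
\frac{2\alpha}{a'}b_*^2[g]\le2(b_*^2-bb')\delta+\delta^2+4\mu .
\end{equation}
\item[(ii)] Put $J=[g\,(b-K)(b+K)^{-1}]\ge0$. If $D_K\le q_+$, there is a vector $\nu$ with $\|\nu\|^2\le\frac14\beta bJ$ such that
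\begin{equation}\label{L}
a(\Xi-b'[g])\ge(2-\beta+u)J-\delta[g]+4\ip{B_0v}\nu+2\ip{B_0\nu}\nu .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The matrix $\Delta=\alpha^{-2}(\alpha^2+c^2-1-2D_K)$ commutes with $K$. The two hypotheses say that $\Delta\le b^2$ and $\Delta\ge b'^2$, respectively. In either case,
\begin{equation}\label{prod}
[(\Delta-b_*^2)(K^2-b_*^2)]\ge0 .
\end{equation}
From $[D_K]=a[Z]$, \eqref{I3} and $[K^2]=1+\beta^2+2u-[g]$, we get
\[
[\Delta]+[K^2]\ge b^2+b'^2-2\delta+\frac{2\alpha}{a'}[g].
\]
Also $[D_KK^2]=\ip{Z^*Ke}{HKe}$ and $(c^2-1)\|Ke\|^2=\|Z^*Ke\|^2+2\ip{Z^*Ke}{Ke}$. Therefore
\[
\alpha^2[\Delta K^2]=(\alpha k-p)^2+\bigl\langle\bigl(\alpha^2+\Theta^2+2\Theta(H-I)\bigr)v,v\bigr\rangle .
\]
Here $\Theta\ge0$ and $H-I=\alpha-(a+H)\Theta\le\alpha-2\Theta$. So the matrix in the last term is at most $(\alpha-\Theta)(\alpha+3\Theta)\le4\alpha^2B$, and
$[\Delta K^2]\le(bb'-\delta)^2+4\mu$. Substituting both bounds into \eqref{prod} gives \eqref{X}.

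(ii) Write $ZH=D_K+\Omega$ with $\Omega$ skew-Hermitian. Since $(Z+I)HK$ is Hermitian, $K\Omega+\Omega K=KH-HK$. Work in an orthonormal basis in which $K=\diag(x_i)$. Then
\[
\Omega_{il}=-2\alpha\,\frac{x_i-x_l}{x_i+x_l}\,(I-B_0)_{il}.
\]
For a real symmetric kernel $h$, put $\mathcal A(h)=\sum_{i,l}h(x_i,x_l)\,\overline{e_i}\,(I-B_0)_{il}\,e_l$. Since $(I-B_0)e=0$, this functional vanishes on kernels of the form $h_1(x)+h_1(x')$. We have
\begin{equation}\label{lyap}
a\alpha([g]-\Xi)=\ip{ZHe}{ge}=[D_Kg]+2\alpha\mathcal A(h),
\end{equation}
where
\[
h(x,x')=-\frac{(x-x')(g(x)-g(x'))}{2(x+x')}=\frac{(x-x')^2}2-\frac{(x-x')^2}{x+x'}.
\]
Up to a kernel annihilated by $\mathcal A$, this is $4xx'/(x+x')-xx'$.

Let $P(x)=(x+b)(x+b')=4x-g(x)$ and $\varepsilon=g/P$, and abbreviate $\varepsilon'=\varepsilon(x')$. From $P(x)P(x')-g(x)g(x')=4(x+x')(xx'+bb')$ we obtain
\[
\frac{4xx'}{x+x'}(1-\varepsilon\varepsilon')=(1+\varepsilon)(1+\varepsilon')(xx'+bb').
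\]
So $h$ may be replaced by
\[
xx'(\varepsilon+\varepsilon')+xx'\varepsilon\varepsilon'+\varepsilon\varepsilon'\Bigl(bb'+\frac{4xx'}{x+x'}\Bigr).
\]
The last kernel is positive semidefinite, because the Cauchy kernel $1/(x+x')$ is. By the Schur product theorem, its contribution does not decrease when $I-B_0$ is replaced by $I$. With $\nu=K\varepsilon e$, it follows that
\[
\mathcal A(h)\le2\ip v\nu+[g\varepsilon]-2\ip{B_0v}\nu-\ip{B_0\nu}\nu .
\]
Moreover, $4\ip v\nu=[g(1+\varepsilon)(U-u)]$ and $[D_Kg]\le\alpha(u_0+\alpha\beta)[g]$. Hence \eqref{lyap} gives
\[
a(\Xi-b'[g])\ge\bigl[g\bigl(b-K-\delta-\varepsilon(K+b'+\beta-u)\bigr)\bigr]+4\ip{B_0v}\nu+2\ip{B_0\nu}\nu .
\]
Now $b-x-\varepsilon(x)(x+b')=2\frac{b-x}{b+x}$ and $\varepsilon(x)\le\beta\frac{b-x}{b+x}$, which proves \eqref{L}. Since $x^2/P(x)\le b/4$, we also have $\|\nu\|^2=[g\varepsilon K^2P^{-1}]\le\frac14\beta bJ$.
\end{proof}

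The lower endpoint needs a different estimate. For $\alpha<0$, put
\[
\gamma=\frac{c-1}\alpha\in[-\beta,\beta],\qquad\kappa=u_0+\alpha\beta^2,\qquad\omega=\frac{|\alpha|}{a'}\in\Bigl(0,\frac12\Bigr),
\]
and define the following functions of $x\in[b',b]$:
\begin{gather*}
t=\frac{bb'}x,\qquad
\lambda=\frac{a(1+\gamma+t)}{a(1+\gamma+t)+a'(1-\gamma+x)},\\
z_0=\frac{(1-\lambda)g}x,\qquad f_0=xz_0-g=-\lambda g,\\
T=\alpha bb'(g+z_0^2)+2a'g\,(2-x-z_0),\qquad
Y=\frac{\alpha a'^2}{a}f_0^2+aCg+a'T .
\end{gather*}
Note that $t\in[b',b]$, $0<\lambda<1$, and
\begin{equation}\label{tg}
\frac gx=2-x-t=\frac{(b-x)(b-t)}b,\qquad\frac{tg}x=(t-b')(b-t).
\end{equation}

\begin{lem}\label{bottom}
In the Setting, let $\alpha<0$ and $\tilde z=z-z_0e$. Then
\begin{equation}\label{S}
4a'\kappa\delta\ge[Y]+2a'c\,\ip{K\tilde z}{\tilde z}.
\end{equation}
\end{lem}

\begin{proof}
Put $\chi=a/a'\in(0,1)$, $\tilde c=(1-\alpha^2\beta^2)/c$, $R(x)=a'x^2+abb'$, and
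\[
\psi(x)=\frac{ax^2+2\tilde cx+a'bb'}{R(x)+2cx},\qquad
\varpi(\tau)=\frac{a'^2(\tau^2+b^2)(\tau^2+b'^2)}{R(i\tau)^2+4c^2\tau^2}.
\]
Let $\mathsf m$ be the probability measure on $\{b',b\}$ with mean $1+u_0$. Since $z_0=a'(1-\gamma+x)g/(R+2cx)$, clearing denominators verifies that
\begin{gather}
c\psi=1+\alpha(x-1+z_0),\qquad\Re\psi(i\tau)=\chi\varpi(\tau),\label{psi}\\
\int\frac{x^2}{x^2+\tau^2}\,d\mathsf m(x)=\frac{1-1/\varpi(\tau)}{1-\chi^2}.\label{mass}
\end{gather}
The function $\psi$ is bounded and holomorphic on the closed right half-plane. By the Poisson formula,
\begin{equation}\label{poisson}
x\psi(x)=\frac{2\chi}\pi\int_0^\infty\frac{x^2\varpi(\tau)}{x^2+\tau^2}\,d\tau\qquad(x>0).
\end{equation}
Define
\[
L(x)=\frac{2\chi}\pi\int_0^\infty\Bigl(\frac{x^2\varpi^2}{x^2+\tau^2}-\frac{(\varpi-1)^2}{1-\chi^2}\Bigr)d\tau .
\]

\emph{Step 1: a lower bound for $[KW]$.} Let
\[
\Gamma=aKWH^{-1}=aK(KH^2K)^{-1/2}K=\frac{2\chi}\pi\int_0^\infty X_\tau^{-1}\,d\tau,
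\]
where $X_\tau=\tau^2K^{-2}+a'^{-2}H^2$. Then $\Gamma e=KWe$. Since $H\ge a$, operator monotonicity of the square root gives $\Gamma\le K$. Since $H\le a'$ and $He=ae$, we have $X_\tau\le I+\tau^2K^{-2}-(1-\chi^2)ee^*$. For all vectors $h,h'$,
\begin{gather*}
\ip{X_\tau^{-1}(e+h)}{e+h}\ge2\ip{e+h}{h'}-\ip{X_\tau h'}{h'},\\
(1-\chi^2)|e^*h'|^2\ge2(\varpi-1)\ip e{h'}-\frac{(\varpi-1)^2}{1-\chi^2}.
\end{gather*}
Combining these inequalities and maximizing over $h'$ gives
\[
\ip{X_\tau^{-1}(e+h)}{e+h}\ge\bigl\langle K^2(K^2+\tau^2)^{-1}(\varpi e+h),\varpi e+h\bigr\rangle-\frac{(\varpi-1)^2}{1-\chi^2}.
\]
Integrate in $\tau$, and use \eqref{poisson} and $\ip{\Gamma h}h\le\ip{Kh}h$. The result is
\[
[KW]+2\ip{KWe}h+\ip{Kh}h\ge[L]+2\ip{K\psi e}h+\chi\ip{Kh}h .
\]
By \eqref{psi}, $We-\psi e=\alpha\tilde z/c$. Taking $h=-(We-\psi e)/(1-\chi)$, we obtain
\begin{equation}\label{stable}
[KW]-[L]\ge\frac{a'|\alpha|}{2c^2}\ip{K\tilde z}{\tilde z}.
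\end{equation}

\emph{Step 2: evaluation of $L$.} We claim that
\begin{equation}\label{Lform}
L(x)=\frac{p+x}c+\frac\alpha{4c^3}\bigl(4a'\kappa(1+u_0-x)-Y(x)\bigr).
\end{equation}
Put $L_0=(a^2x^2-a'R\psi^2+4a'\tilde cx\psi)/(4ac)$. At $x=i\tau$, the definition of $\psi$ gives $R\,\Im\psi+2c\tau\,\Re\psi=2\tilde c\tau$. Hence
\[
\Im L_0(i\tau)=\frac{a'}{2ac}\,\Re\psi\,(2\tilde c\tau-R\,\Im\psi)=\chi\tau\varpi(\tau)^2 .
\]
Since $\psi(\infty)=\chi$, the function $(L_0(x)-L_0(0))/x$ is bounded and holomorphic on the closed right half-plane. The Poisson formula for this function shows that $L-L_0$ is constant.

Next, substitute $\alpha z_0=c\psi-a'-\alpha x$ and $\alpha f_0=cx\psi-ax+\alpha bb'$ into the definition of $Y$. Collecting powers of $\psi$ gives
\[
a\alpha Y=-4ac^3L_0+4a(c^2-\alpha a'\kappa)x+\text{const}.
\]
So the two sides of \eqref{Lform} differ by a constant. By \eqref{mass}, \eqref{poisson} and \eqref{psi},
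\[
\int L\,d\mathsf m=\frac{2\chi}\pi\int_0^\infty\frac{\varpi-1}{1-\chi^2}\,d\tau=\int x\psi\,d\mathsf m=\frac{p+1+u_0}c .
\]
The right side of \eqref{Lform} has the same integral, because $Y(b)=Y(b')=0$. This proves \eqref{Lform}.

Finally, $[KW]=(p+k)/c$, so \eqref{stable} and \eqref{Lform} give \eqref{S}.
\end{proof}

To use \eqref{S}, we need two scalar inequalities. Put
\begin{gather*}
S=\beta^2Y-\kappa(\alpha f_0^2+Cg-T),\qquad
V=x\bigl(2c\beta^2+\omega\kappa(x-t)\bigr),\\
\hat x=\lambda x+(1-\lambda)t .
\end{gather*}

\begin{lem}\label{scalar}
Let $\alpha<0$.
\begin{enumerate}
\item[(i)] $Y>0$ on $(b',b)$.
\item[(ii)] If $\kappa>0$, then $V>0$ on $[b',b]$, and $SV>a'\kappa^2g^2(1+\omega\hat x)^2$ on $(b',b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\lambda$ is decreasing. Since $x(1+\gamma+t)\le b(1-\gamma+x)$, we have $\lambda\le ab/(ab+a'x)$. Hence
\begin{equation}\label{lam}
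\lambda\le\frac{ab}{2x},\qquad\lambda\le\frac b{b+x}.
\end{equation}
By \eqref{tg},
\begin{equation}\label{Tform}
\frac Tg=\alpha bb'+\alpha(1-\lambda)^2\frac{tg}x+2a'\Bigl(t+\frac{\lambda g}x\Bigr).
\end{equation}

(i) As $bb'+tg/x=t(2-t)\le2t$, we have $T/g\ge2t+2a'\lambda g/x$. By \eqref{lam}, $|\alpha|a'^2\lambda^2g/a\le a'^2\lambda g/x$. Thus $Y/g>0$.

(ii) The definitions give $u_0=\gamma-\frac\alpha2(\beta^2-\gamma^2)$. With $c_0=1+\alpha\beta\in(0,c]$,
\[
\kappa=\gamma+\tfrac\alpha2(\beta^2+\gamma^2)\le c_0\gamma\le c\beta .
\]
In particular, $\gamma>0$ and
\begin{equation}\label{Vlow}
V\ge\kappa x\bigl(2\beta+\omega(x-t)\bigr)>0 .
\end{equation}

We now bound $S=(\beta^2-u_0)Cg+(\beta^2+u_0)T+\alpha(a'^2\beta^2/a-\kappa)f_0^2$ from below. Note that $u_0>|\alpha|\beta^2$. Insert \eqref{Tform}, and use
\[
(\beta^2-u_0)C+(\beta^2+u_0)(\alpha bb'+2a'b')=2(\beta^2-u_0^2)+2a'\beta b'(\beta-u_0).
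\]
Dropping nonnegative terms, we get
\[
\frac Sg\ge2(\beta^2-u_0^2)+(\beta^2+u_0)\Bigl(2a'\Bigl(t-b'+\frac{\lambda g}x\Bigr)-|\alpha|\frac{tg}x\Bigr)-|\alpha|\frac{a'^2\beta^2\lambda^2g}a .
\]
By \eqref{tg}, $tg/x\le2\beta(t-b')$ and $g/x\le2\beta$. By \eqref{lam} and $\beta b=(\beta^2+u_0)+(\beta-u_0)$,
\[
\frac{a'^2\beta^2\lambda^2g}a\le2\beta^2b\,\frac{\lambda g}x\le2\beta(\beta^2+u_0)\frac{\lambda g}x+4\beta^2(\beta-u_0).
\]
Also $2|\alpha|\beta^2\le\beta+u_0$. Therefore
\[
\frac Sg\ge2a'(1-\omega\beta)(\beta^2+u_0)(b-x)\vartheta,\qquad\text{where }\vartheta=1-(1-\lambda)\Bigl(1-\frac{b'}x\Bigr).
\]
The function $\vartheta$ is decreasing. With $\ell=\beta-\gamma\in[0,\beta)$, we have
\[
\vartheta(b)=\frac{2c_0-\ell(\alpha+\beta)}{b(2-\alpha\ell)}\ge\frac{c_0(2-\beta\ell)}{b(2-\alpha\ell)},\qquad
\beta^2+u_0\ge\tfrac12(\beta b-\ell)(2-\alpha\ell).
\]
Since $1/b+\beta^2/2\le1$, it follows that
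\[
(\beta^2+u_0)\vartheta\ge c_0(\beta-\ell/b)(1-\beta\ell/2)\ge c_0(\beta-\ell)\ge\kappa .
\]
As $1-\omega\beta\ge1/b$, we conclude that $S\ge2a'\kappa(b-x)g/b$. In view of \eqref{Vlow} and \eqref{tg}, it remains to prove that
\begin{equation}\label{last}
2\bigl(2\beta+\omega(x-t)\bigr)>(b-t)(1+\omega\hat x)^2\qquad(b'<x<b).
\end{equation}

Let $x_1=\max\{x,t\}$, so that $\hat x\le x_1$. The left side of \eqref{last} equals
\[
2(b-t)+2(1-\omega)(t-b')+2\omega(x-b')>2(b-t)+2\omega(x_1-b').
\]
So it suffices to show that $(b-t)((1+\omega\hat x)^2-2)\le2\omega(x_1-b')$.

If $t\ge1$, then $x_1=t$. The claim follows from $(1+\omega\hat x)^2-2\le2\omega t$ and $t(b-t)\le\beta\le t-b'$.

If $t<1$, then $\hat x\le1$. This is clear for $x\le t$, and for $x>t$ the bound \eqref{lam} gives $\hat x\le b(x+b')/(b+x)\le1$. The claim now follows from $(1+\omega\hat x)^2-2\le\omega x_1$ and $(b-t)x_1\le b(x_1-b')$.
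\end{proof}

\begin{lem}\label{rigid}
Assume the Setting. If $\alpha>0$, assume also that $D_K\ge q_-$ when $p\le0$, and that $D_K\le q_+$ when $p>0$. Then $(b_+-K)(K-b_-)e=0$.
\end{lem}

\begin{proof}
Suppose instead that $[g]>0$. By \eqref{I5}, $(u_0+\beta^2)\delta>0$. Thus $\delta\ne0$, and $\delta$ has the sign of $p/\alpha$. If $\delta<0$, then $u_0\ge-\beta$ gives
\begin{equation}\label{neg}
(u_0+\beta^2)\delta\le\beta b'|\delta|.
\end{equation}
We reach a contradiction in each of four cases.

\medskip
\noindent\emph{Case 1: $\alpha>0$ and $\delta<0$.} Here $p<0$, and \eqref{X} with $b_*=b$ gives $4\beta b|\delta|\le\delta^2+4\mu$. But \eqref{I5} and \eqref{neg} give $\delta^2+\mu\le\beta b'|\delta|$. This is impossible because $b'<b$.

\medskip
\noindent\emph{Case 2: $\alpha>0$ and $\delta>0$.} Here $p>0$, so $D_K\le q_+$. By \eqref{I1}, $u+\beta^2>0$. Since $C/(2a')\ge1+u_0\ge1+u\ge(u+\beta^2)/\beta$, the same identity gives
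\begin{equation}\label{dlow}
\delta\ge\frac\mu{u+\beta^2}+\frac{[g]}\beta .
\end{equation}
Put $\eta=\beta-u\ge\delta$. We claim that
\begin{equation}\label{claim}
\Xi-b'[g]<-\Lambda\mu-\eta[g],\qquad\text{where}\quad
\Lambda=\begin{cases}2\beta^2/(u+\beta^2),&u\le\beta^2,\\ 3\beta/(2b),&u>\beta^2.\end{cases}
\end{equation}

If $u\le\beta^2$, then \eqref{I2} and \eqref{dlow} give
\[
\Xi\le-\mu-(\beta^2-u)\delta\le-\Lambda\mu-(\beta^2-u)[g].
\]
This implies \eqref{claim}, since $\beta^2-u+b'=\eta+b'^2$.

If $u>\beta^2$, put $\zeta=\alpha b'/a'$. Use \eqref{I2}, then \eqref{X} with $b_*=b'$, and then \eqref{I1} with $C\le b(2-\alpha b')$:
\begin{align*}
(u-\beta^2)\delta&=\mu+\tfrac12\zeta b([g]+\|z\|^2)+\Xi,\\
\beta b'\delta&\le\mu+\tfrac14\delta^2-\tfrac12\zeta b'[g],\\
\tfrac{b'}b(u+\beta^2)\delta&\le\tfrac{b'}b\mu+\tfrac\zeta{2b}\|f\|^2+\bigl(b'+\tfrac12\zeta b\bigr)[g].
\end{align*}
Subtract $\frac14$ of the second line and $\frac34$ of the third from the first. This gives
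\[
-\bigl(\Lambda+\tfrac14\bigr)\eta\delta\ge\Lambda\mu-\tfrac1{16}\delta^2-\tfrac34b'[g]+\Xi
+\tfrac\zeta{8b}\bigl(4b^2\|z\|^2+2b[g]-3\|f\|^2\bigr).
\]
The last term is nonnegative. To see this, apply the Cauchy--Schwarz inequality to each coordinate of $f=Kz-ge$ in an eigenbasis of $K$, and note that
\[
\frac{x^2}{4b^2}+\frac{g(x)}{2b}\le\frac xb-\frac{3x^2}{4b^2}\le\frac13 .
\]
Moreover, $\delta\le\eta<b'$, and $\Lambda\delta\ge\frac34[g]$ by \eqref{dlow}. So \eqref{claim} holds here too.

Since $a>1$ and the left side of \eqref{claim} is negative, \eqref{claim} remains true when that side is multiplied by $a$. Combine this with \eqref{L}, using $B\ge B_0$ and $\delta\le\eta$:
\begin{align*}
0&>(2-\eta)J+\Lambda\ip{B_0v}v+4\ip{B_0v}\nu+2\ip{B_0\nu}\nu\\
&\ge\Bigl(2-\eta-\frac{\beta b}4\Bigl(\frac4\Lambda-2\Bigr)_+\Bigr)J .
\end{align*}
However, the coefficient of $J$ is nonnegative. If $u\le0$, then $\Lambda\ge2$ and $\eta<2$. If $0<u\le\beta^2$, then $\Lambda\ge1$ and $\eta<1$. If $u>\beta^2$, then $\eta<\frac14$ and $\frac{\beta b}4(\frac4\Lambda-2)=\frac16b(4+\beta)\le\frac53$. This is a contradiction.

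\medskip
\noindent\emph{Case 3: $\alpha<0$ and $\delta<0$.} By \eqref{I5} and \eqref{neg},
\[
2\beta\bigl((2-\alpha)\|f\|^2+C[g]\bigr)\le-4a'b'\beta^2\delta .
\]
Substitute \eqref{I4}, use $C\ge b'(2-\alpha b)$, and divide by $a'$. We obtain
\[
0\ge4\beta\|f\|^2+2b'\ip{(K-b')e+z}{ge}+\omega b\bigl(b'^2\|z\|^2-\|f\|^2\bigr).
\]
Now insert $b'z=b^{-1}t\,(f+ge)$, drop the term $\omega b^{-1}\|tge\|^2$, and use $\omega(b^2-t^2)/b\le b-t$. This gives
\[
0\ge\ip{(2\beta+t-b')f}f+\frac2b\ip{t(1+\omega t)ge}f+2b'[(b-t)g].
\]
By \eqref{tg}, $t^2g=bb'(b-t)(t-b')$. Minimizing over $f$ therefore yields
\[
0\ge\Bigl[b'(b-t)g\,\Bigl(2-\frac{(t-b')(1+\omega t)^2}{b(2\beta+t-b')}\Bigr)\Bigr].
\]
The fraction is at most $2/b<2$, and $t<b$ wherever $g>0$. So the right side is positive, a contradiction.

\medskip
\noindent\emph{Case 4: $\alpha<0$ and $\delta>0$.} By \eqref{S} and Lemma~\ref{scalar}(i), $\kappa>0$. Substituting $z=z_0e+\tilde z$ into \eqref{I4} gives
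\[
4a'\beta^2\delta=[\alpha f_0^2+Cg-T]+2a'\ip{(1+\omega\hat x)ge}{\tilde z}+\alpha\ip{(K^2-bb')\tilde z}{\tilde z}.
\]
Subtract $\kappa$ times this identity from $\beta^2$ times \eqref{S}. We get
\begin{align*}
0&\ge[S]-2a'\kappa\ip{(1+\omega\hat x)ge}{\tilde z}+a'\ip{V\tilde z}{\tilde z}\\
&\ge\bigl[S-a'\kappa^2g^2(1+\omega\hat x)^2V^{-1}\bigr].
\end{align*}
The last function vanishes at $b'$ and $b$, and it is positive between them by Lemma~\ref{scalar}(ii). This contradicts $[g]>0$.
\end{proof}

We now leave the Setting and prove the lemma on which the main results rest.

\begin{lem}\label{key}
Let $(H,K)$ be a maximizer, and let $\cI=[a_-,a_+]\times[b_-,b_+]$ be the smallest box whose sides contain the spectra of $H$ and $K$. Then
\[
p_-(\cI)\le D_H\le p_+(\cI),\qquad q_-(\cI)\le D_K\le q_+(\cI).
\]
\end{lem}

\begin{proof}
Take $e_\pm$ from Lemma~\ref{crit}, and write $D_He_\pm=\pi_\pm e_\pm$. If $Ke_\pm=ke_\pm$, then $We_\pm=e_\pm$. In that case $\pi_\pm=(c-1)k$ lies in $[p_-(\cI),p_+(\cI)]$, by Lemma~\ref{box}(ii).

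Suppose that Lemma~\ref{rigid} applies to $e_\pm$ and to a box containing $\cI$ whose second side is strictly larger. One endpoint of that side is not an eigenvalue of $K$, so $e_\pm$ is an eigenvector of $K$, and $\pi_\pm$ obeys the required bound. It is therefore enough to produce such a box whenever a bound fails.

Assume that $\pi_-<p_-(\cI)$. For the boxes $[a_-,\tau a_+]\times[b_-,\tau b_+]$, we have $p_-/\bar b\to(c^2-4)/2<0$ as $\tau\to\infty$. Hence $p_-=\pi_-$ for some $\tau>1$. By Lemma~\ref{box}(iii) we may take the box to be wide, and Lemma~\ref{rigid} applies. This contradiction proves $D_H\ge p_-(\cI)$. By symmetry, $D_K\ge q_-(\cI)$.

For the upper bounds, let $\cI_\tau=[\tau a_-,a_+]\times[\tau b_-,b_+]$ for $0<\tau\le1$. As $\tau\to0$, we have $p_+(\cI_\tau)\to c^2b_+/4$. On the other hand, $c<2$ gives
\[
\pi_+=\tfrac14c^2\ip{KWe_+}{We_+}-\bigl\|K^{1/2}\bigl(\tfrac c2We_+-e_+\bigr)\bigr\|^2<\tfrac14c^2b_+ .
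\]
The analogous statements hold for $D_K$. So there is a largest $\tau\in(0,1]$ for which both $D_H\le p_+(\cI_\tau)$ and $D_K\le q_+(\cI_\tau)$.

Assume that $\tau<1$. One of these two inequalities fails at parameters arbitrarily close to $\tau$ from above, and by symmetry we may suppose that it is the first. Then $\pi_+=p_+(\cI_\tau)>p_+(\cI)$.

If $\pi_+\le0$, pass to a wide box by Lemma~\ref{box}(iii). For that box, $D_K\ge q_-$ by the lower bound already proved and Lemma~\ref{box}(ii). If $\pi_+>0$, then $\cI_\tau$ itself is wide, since otherwise $c>1$ and $\pi_+=(c-1)b_+\le p_+(\cI)$. In both cases Lemma~\ref{rigid} applies, which is a contradiction. Hence $\tau=1$.
\end{proof}

\section{Proofs of Main Results}\label{s3}

We return to the notation of the introduction.

\medskip
\noindent\textbf{Proof of Theorem~\ref{trace}.}
Both sides of \eqref{traceineq} are continuous in $t,H,K$. So we may assume that $c=1+t\in(0,2)$ and that all eigenvalues are positive. Let $h=\lfloor n/2\rfloor$, and consider the nested boxes
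\[
\cI_j=[\sigma_{j'},\sigma_j]\times[\wt\sigma_{j'},\wt\sigma_j]\quad(1\le j\le h),\qquad
\cI_{h+1}=\{\sigma_{h+1}\}\times\{\wt\sigma_{h+1}\}.
\]
Given a box $\cI$, replace each $\sigma_i$ and each $\wt\sigma_i$ by the nearest point of the corresponding side of $\cI$. Let $\Phi(\cI)$ be the maximum of $c\|HK\|_1-\tr HK$ over pairs with these modified eigenvalues. We must bound $\Phi(\cI_1)$.

Fix $1\le j\le h$, and move the endpoints linearly from $\mathcal J_0=\cI_{j+1}$ to $\mathcal J_1=\cI_j$. For each box $\mathcal J_\tau=[a_-,a_+]\times[b_-,b_+]$ on this path, the first $j$ entries of the modified lists equal $a_+$ and $b_+$. The last $j$ entries equal $a_-$ and $b_-$, and the other entries do not depend on $\tau$.

Let $\tau_1<\tau_2$, and let $(H_2,K_2)$ be a maximizer for $\mathcal J_{\tau_2}$, with associated matrices $Z,D_H,D_K$. Let $H_1,K_1$ have the same ordered eigenbases, but the eigenvalues belonging to $\tau_1$. Then
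\[
H_2-H_1=(\Delta a_+)\Pi_++(\Delta a_-)\Pi_-,
\]
where $\Pi_\pm$ are orthogonal projections of rank $j$ and the increments satisfy $\Delta a_+\ge0\ge\Delta a_-$. The matrix $K_2-K_1$ has the same form. By Lemma~\ref{key},
\begin{align*}
\Phi(\mathcal J_{\tau_2})-\Phi(\mathcal J_{\tau_1})
&\le\Re\tr Z(H_2K_2-H_1K_1)\\
&=\tr D_H(H_2-H_1)+\tr D_K(K_2-K_1)+O\bigl((\tau_2-\tau_1)^2\bigr)\\
&\le j\sum_\pm\bigl(p_\pm\Delta a_\pm+q_\pm\Delta b_\pm\bigr)+O\bigl((\tau_2-\tau_1)^2\bigr).
\end{align*}
Here $p_\pm,q_\pm$ are evaluated at $\mathcal J_{\tau_2}$, and the error terms are uniform. Sum over a partition of $[0,1]$ and let its mesh tend to zero. Lemma~\ref{box}(i) gives
\[
\Phi(\cI_j)-\Phi(\cI_{j+1})\le j\bigl(\varphi(\cI_j)-\varphi(\cI_{j+1})\bigr).
\]
Also $\Phi(\cI_{h+1})=nt\,\sigma_{h+1}\wt\sigma_{h+1}=\frac n2\varphi(\cI_{h+1})$. Summing over $j$, we obtain
\[
\Phi(\cI_1)\le\sum_{j=1}^h\varphi(\cI_j)+(n-2h)\,t\,\sigma_{h+1}\wt\sigma_{h+1}.
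\]
This is \eqref{traceineq}, because $w_{j'}=w_j$, $\rho_{j'}=\rho_j$ and
\[
\varphi(\cI_j)=2w_j\Bigl(t+|t|\rho_j+\tfrac12(\rho_j-|t|)_+^2\Bigr)\qquad(1\le j\le h).
\]

For the equality case, allow arbitrary lists and $t\in[-1,1]$. For $j\le h$, let $H^{(j)}=\diag(\sigma_j,\sigma_{j'})$, and let $K^{(j)}$ be $\diag(\wt\sigma_j,\wt\sigma_{j'})$ conjugated by a rotation through an angle $\phi_j$. Since $\|X\|_1^2=\|X\|_F^2+2|\det X|$ for $2\times2$ matrices,
\begin{align*}
\tr H^{(j)}K^{(j)}&=2w_j(1+\rho_j\cos2\phi_j),\\
\|H^{(j)}K^{(j)}\|_1&=2w_j\bigl(1+\rho_j^2+2\rho_j\cos2\phi_j\bigr)^{1/2}.
\end{align*}
As $|t_j|\le\rho_j$, we can choose $\phi_j$ so that the trace norm is $2w_j(1+t_j)$. The trace is then $2w_j(1+t_j)-w_j(\rho_j^2-t_j^2)$. Take the direct sums of these blocks, adding the middle eigenvalues if $n$ is odd. The resulting pair has $\|HK\|_1=M(t)$ and $\tr HK=N(t)$. Finally,
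\[
(1+t)M(t)-N(t)=\sum_{j=1}^nw_j\Bigl(t+tt_j+\tfrac12(\rho_j^2-t_j^2)\Bigr),
\]
which is the right side of \eqref{traceineq}.\qed

\medskip
The remaining proofs use the identities
\begin{equation}\label{norms}
\|A\pm\wt A\|_F^2=F\pm2\Re\tr A\wt A^*,\qquad\|H\pm\wt H\|_F^2=F\pm2\tr H\wt H .
\end{equation}
Any positive semidefinite $H,\wt H$ with the prescribed eigenvalues are the positive factors of some $m\times n$ matrices $A,\wt A$, because $r,s\le m$. The matrix $A\wt A^*=QH\wt H\wt Q^*$ has the same nonzero singular values as $H\wt H$. Multiplying $A$ on the left by unitary matrices, we conclude that
\begin{equation}\label{interval}
\text{for given $H,\wt H$, the values of $\Re\tr A\wt A^*$ fill }\bigl[-\|H\wt H\|_1,\|H\wt H\|_1\bigr].
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem~\ref{main} and Corollary~\ref{simple}.}
Let $0\le t\le1$. By \eqref{norms}, \eqref{interval}, Theorem~\ref{trace} and \eqref{sums},
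\begin{equation}\label{support}
\max\Bigl(\|H-\wt H\|_F^2-(1+t)\|E\|_F^2\Bigr)=\sum_{j=1}^nw_j(\rho_j-t)_+^2-td,
\end{equation}
where the maximum is over all $A,\wt A$ with the given singular values. The right side is nonnegative at $t=0$ and equals $-\rho_1d$ at $t=\rho_1$. So $\theta$ exists, and the choice $t=\rho_1$ gives Corollary~\ref{simple}.

The choice $t=\theta$ gives the inequality in Theorem~\ref{main}, together with a pair attaining equality. If $d>0$, this pair has $E\ne0$. If $d=0$ and $\sigma_1>\sigma_n$, then $\theta=\rho_1>0$, and \eqref{support} is positive for $0\le t<\theta$. Hence no smaller coefficient is valid.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{range}.}
Sufficiency follows from \eqref{norms}, \eqref{interval} and the equality case of Theorem~\ref{trace}.

For necessity, note that $N$ is continuous and nondecreasing. By \eqref{sums} and the classical eigenvalue bounds for the trace of a product,
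\[
N(-1)=\sum_{j=1}^n\sigma_j\wt\sigma_{j'}\le\tr H\wt H\le G=N(1).
\]
So $\tr H\wt H=N(t)$ for some $t\in[-1,1]$. If $t\le\tau\le1$ and $\tau>-1$, Theorem~\ref{trace} gives
\[
(1+\tau)\|H\wt H\|_1\le(1+\tau)M(\tau)-N(\tau)+N(t)\le(1+\tau)M(\tau).
\]
Take $\tau=t$ if $t>-1$, and let $\tau\downarrow-1$ otherwise. Then $\|H\wt H\|_1\le M(t)$, and \eqref{norms} and \eqref{interval} finish the proof.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{lee}.}
Let $0\le\tau\le1$, and apply Theorem~\ref{trace} with $t=-\tau$. As in \eqref{support},
\[
\max\Bigl((1-\tau)\|A+\wt A\|_F^2-\|H+\wt H\|_F^2\Bigr)
=\sum_{j=1}^nw_j(\rho_j-\tau)_+^2-\tau\sum_{j=1}^n(\sigma_j+\wt\sigma_{j'})^2 .
\]
The right side is strictly decreasing, nonnegative at $\tau=0$ and negative at $\tau=1$. At its zero $\theta'$, we obtain both the inequality and a pair attaining equality.\qed

\end{document}
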